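\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Var}{Var}
\begin{document}

\title{Optimal Auxiliary Kernels for\\ Sequential Monte Carlo Samplers with Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The auxiliary backward kernels usually called optimal for a Sequential Monte Carlo sampler minimize the variance of the weights. Under multinomial resampling they do not, in general, minimize the variance of the estimates. For the normalizing constant, we determine the minimal asymptotic variance and the kernels attaining it, without mixing or compactness assumptions. In a Langevin annealing example in dimension $d$, this minimum is linear in $d$, whereas the classical kernels give a variance exponential in $d$ under every deterministic resampling schedule. For the time average of a homogeneous sampler, a problem left open by Del Moral and Doucet (2002), we obtain the optimal variance under a minorization condition on the proposal. It is NP-hard to compute, but it can be bounded on both sides in terms of the Metropolis--Hastings algorithm. For small random walk steps it is asymptotically one half of the Metropolis--Hastings variance.
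\end{abstract}

\section{Introduction}

Suppose that target distributions $\pi_0,\ldots,\pi_n$ on a space $E$ and proposal kernels $M_1,\ldots,M_n$ have been fixed. The Sequential Monte Carlo (SMC) sampler of (Del Moral and Doucet, 2002) needs one more ingredient, a sequence of auxiliary Markov kernels $L_1,\ldots,L_n$. These define the weight of a move from $x$ to $y$,
\begin{equation}\label{eq:G}
G_k(x,y)=\frac{\pi_k(dy)L_k(y,dx)}{\pi_{k-1}(dx)M_k(x,dy)} .
\end{equation}
Every choice for which the weights exist gives consistent estimates. The choice of $L_k$ given $M_k$ is the first open problem listed in that paper. In the homogeneous case, its authors ask for the kernel minimizing the variance of the time average, and observe that the mixing of $L$ has to be balanced against the variability of the weights.

The accepted answer is Proposition 1 of (Del Moral, Doucet and Jasra, 2006): the variance of the weights is smallest when the $L_k$ reverse the forward dynamics. When resampling is performed at each step, this gives
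\begin{equation}\label{eq:R}
R_k(y,dx)=\frac{\pi_{k-1}(dx)M_k(x,dy)}{(\pi_{k-1}M_k)(dy)} .
\end{equation}
This criterion covers only one side of the balance. The kernel $L_k$ also governs the propagation of all the resampling errors made before time $k$.

We minimize here the asymptotic variance of the estimates themselves. The idea is to write this variance as the energy of a flow on pairs of states, and to optimize over flows instead of kernels. We obtain the following results.
\begin{itemize}
\item For the normalizing constant, the optimal kernels have the form
\[
L_k^*(y,dx)\propto\big(u_k(y)-u_{k-1}(x)\big)_+\,R_k(y,dx),
\]
and the minimal variance is the value of an explicit concave maximization problem (Theorem \ref{th:Z}). For positive proposal densities, (\ref{eq:R}) is optimal only in degenerate cases. In an example in dimension $d$, the minimal variance is at most $d/8$, while the classical kernels give at least $\exp(d/540)-1$ (Proposition \ref{pr:ula}).
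\item For the homogeneous time average, we give a min--max lower bound valid for every $L$, and prove that it is the exact optimum under a minorization condition (Theorem \ref{th:avg}). Computing this optimum is NP-hard (Proposition \ref{pr:np}).
\item Under the same condition, the optimum is smaller than $\frac12(v_{\rm MH}+\Var_\pi f)$, where $v_{\rm MH}$ is the asymptotic variance of the Metropolis--Hastings (MH) algorithm with the same proposal (Theorem \ref{th:mh}). For a random walk with step $\delta\to0$, it is equivalent to $v_{\rm MH}/2$ and has order $\delta^{-2}$. The choices $L=M$ and $L=R$ give at least order $\delta^{-4}$ (Corollary \ref{co:rw}).
\end{itemize}

Section 2 recalls the algorithm, solves the problem for the normalizing constant and discusses earlier work. Section 3 deals with the homogeneous sampler. Section 4 contains the two examples, and Section 5 describes the limits of the results.

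\section{Sequential Monte Carlo Sampling with Optimal Kernels}

\subsection{The Algorithm}

The space $E$ is standard Borel. We write $\mu(f)=\int f\,d\mu$ and $w_\pm=\max(\pm w,0)$. Let $v_0$ be the initial importance distribution. Set $\Gamma_0=v_0$ and, for $k\ge1$,
\[
\Gamma_k(dx,dy)=\pi_{k-1}(dx)M_k(x,dy)=\eta_k(dy)R_k(y,dx),\qquad \eta_k=\pi_{k-1}M_k .
\]
A sequence $L=(L_k)$ is \emph{admissible} if $\pi_k(dy)L_k(y,dx)\ll\Gamma_k(dx,dy)$ for each $k$, so that (\ref{eq:G}) is defined. We assume $\pi_0\ll v_0$ and $\pi_k\ll\eta_k$, since otherwise no sampler exists. At time $0$ there is no variable $x$, and $G_0=d\pi_0/dv_0$.

\medskip\noindent\hrulefill

\noindent\textbf{Initialization.} Draw $Y_0^{(1)},\ldots,Y_0^{(N)}$ independently from $v_0$. Let $\widehat\pi_0$ be the probability measure proportional to $\sum_i G_0(Y_0^{(i)})\delta_{Y_0^{(i)}}$.

\noindent\textbf{Iteration $k=1,\ldots,n$.}
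\begin{itemize}
\item \emph{Resampling step.} Draw $X_k^{(1)},\ldots,X_k^{(N)}$ independently from $\widehat\pi_{k-1}$.
\item \emph{Sampling step.} Draw independently $Y_k^{(i)}\sim M_k(X_k^{(i)},\cdot)$. Let $\widehat\pi_k$ be the probability measure proportional to $\sum_i G_k(X_k^{(i)},Y_k^{(i)})\delta_{Y_k^{(i)}}$.
\end{itemize}
\noindent\hrulefill\medskip

Resampling is multinomial throughout the paper. If all the weights vanish at some time, the estimates are set to zero from then on.

\subsection{Particle Estimates}

Let $\widehat\Gamma_k$ be the unweighted empirical measure of the pairs drawn at time $k$. Put $z_k=\prod_{j=0}^k\widehat\Gamma_j(G_j)$ and $z_{-1}=1$. When $\pi_k$ is known up to a constant $Z_k$, the variable $z_k$ is the ratio $\widehat Z_k/Z_k$ of the usual estimate to the true value. Define
\[
Q_k\psi(x)=\int M_k(x,dy)G_k(x,y)\psi(y),\qquad\text{so that}\qquad (Q_k\psi)\,\pi_{k-1}=(\psi\,\pi_k)L_k .
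\]
The next lemma is the standard central limit theorem (Del Moral, 2004; Chopin, 2004; Douc and Moulines, 2008). We recall the argument to make clear which moments it needs.

\begin{lemma}\label{le:clt}
Let $f_k\in L^1(\pi_k)$. Set $h_n=f_n$, $h_{k-1}=f_{k-1}+Q_kh_k$ and $F_k(x,y)=G_k(x,y)h_k(y)$. If $F_k\in L^2(\Gamma_k)$ for all $k$, then as $N\to\infty$
\[
\sqrt N\sum_{k=0}^n\big(z_k\widehat\pi_k(f_k)-\pi_k(f_k)\big)\Longrightarrow\mathcal N\Big(0,\sum_{k=0}^n\Var_{\Gamma_k}(F_k)\Big).
\]
\end{lemma}

\begin{proof}
We have $z_k\widehat\pi_k(\psi)=z_{k-1}\widehat\Gamma_k(G_k\psi)$. By induction on $k$, for every $F\in L^1(\Gamma_k)$ the variable $z_{k-1}\widehat\Gamma_k(F)$ has mean $\Gamma_k(F)$ and converges to it in probability. The convergence follows from the conditional Chebyshev inequality for bounded $F$, and then from truncation and the formula for the mean. In particular $z_k\to1$, and $\widehat\pi_k(\psi)\to\pi_k(\psi)$ for $\psi\in L^1(\pi_k)$.

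The sum in the statement telescopes to
\[
\sum_{k=0}^n z_{k-1}\big[\widehat\Gamma_k(F_k)-(\widehat\pi_{k-1}\otimes M_k)(F_k)\big],
\]
where $\widehat\pi_{-1}\otimes M_0$ stands for $v_0$. Given the past, each bracket is a centred average of i.i.d.\ variables. The law of large numbers above, applied to the $M_k$-integrals of $F_k$, $F_k^2$ and $F_k^21_{\{|F_k|>K\}}$, gives the convergence of the conditional variance and the conditional Lindeberg condition. We conclude by taking conditional characteristic functions for $k=n,\ldots,0$ in turn.
\end{proof}

Take $f_n=1$ and $f_k=0$ for $k<n$. Then $h_k\pi_k$ is the backward marginal $\mu_k=\pi_nL_n\cdots L_{k+1}$. The asymptotic variance of $\widehat Z_n/Z_n$ is therefore
\begin{equation}\label{eq:V}
V(L)=\sum_{k=0}^n\big(\Gamma_k[(F_k^L)^2]-1\big),
\end{equation}
where $F_0^L\Gamma_0=\mu_0$ and $F_k^L\Gamma_k=\mu_k(dy)L_k(y,dx)$. We use (\ref{eq:V}) as the definition of $V(L)$ when it is infinite too. For a given $\mu_k$, the kernel $R_k$ minimizes the $k$th term. However, it also determines $\mu_{k-1}$, and hence affects all the earlier terms.

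\subsection{Algorithm Settings}

Both of our optimization problems rest on a one-sided version of Thomson's principle for electrical networks (Doyle and Snell, 1984). It is an instance of convex duality.

\begin{lemma}\label{le:dual}
Let $\nu$ be a finite measure and $s$ a measurable function with values $\pm1$. Put $[w]=s\,(sw)_+$. Let $D:U\to L^2(\nu)$ and $b:U\to\mathbb R$ be linear maps on a vector space $U$, and define
\begin{align*}
\mathcal F&=\{F\in L^2(\nu):\ sF\ge0,\ \langle F,Du\rangle=b(u)\text{ for all }u\in U\},\\
\Phi(u)&=2b(u)-\|[Du]\|^2 .
\end{align*}
Then $\inf_{\mathcal F}\|F\|^2=\sup_U\Phi$. If this value is finite, the infimum is attained at a unique $F^*$, and $[Du^j]\to F^*$ in $L^2(\nu)$ along every maximizing sequence $(u^j)$.
\end{lemma}

\begin{proof}
For $F\in\mathcal F$ we have $b(u)=\langle F,Du\rangle\le\langle F,[Du]\rangle$. Hence
\begin{equation}\label{eq:gap}
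\|F-[Du]\|^2\le\|F\|^2-\Phi(u),
\end{equation}
and the infimum is at least the supremum.

Suppose that $\Lambda=\sup\Phi$ is finite. Optimizing the inequality $\Phi(tu)\le\Lambda$ over $t\ge0$ gives $b(u)\le p(Du)$, where $p(w)=\sqrt\Lambda\,\|[w]\|$ is sublinear. Thus $Du\mapsto b(u)$ is well defined. By the Hahn--Banach theorem it extends to a linear form on $L^2(\nu)$ dominated by $p$. This form is $\langle F^*,\cdot\rangle$ with $\|F^*\|^2\le\Lambda$. It is nonpositive on $\{w:sw\le0\}$, so $sF^*\ge0$ and $F^*\in\mathcal F$. Convergence and uniqueness follow from (\ref{eq:gap}).
\end{proof}

\begin{theorem}\label{th:Z}
The minimum $V^*$ of $V(L)$ over admissible sequences is attained, and
\begin{equation}\label{eq:dualZ}
V^*=\sup_{u_0,\ldots,u_n}\Big\{2\pi_n(u_n)-\sum_{k=0}^n\Gamma_k\big[(u_k(y)-u_{k-1}(x))_+^2\big]\Big\}-(n+1),
\end{equation}
where the $u_k$ range over bounded measurable functions and $u_{-1}=0$.

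If $V^*<\infty$, there are measurable functions $u_k:E\to\mathbb R\cup\{+\infty\}$ with the following property. Set $F_k^*(x,y)=(u_k(y)-u_{k-1}(x))_+$ when both terms are finite, and $F_k^*(x,y)=0$ otherwise. Then $L$ is optimal if and only if $F_k^L=F_k^*$ holds $\Gamma_k$-a.e.\ for all $k$. One optimal sequence is
\begin{equation}\label{eq:Lstar}
L_k^*(y,dx)=\frac{F_k^*(x,y)R_k(y,dx)}{\int F_k^*(x',y)R_k(y,dx')},
\end{equation}
with $L_k^*(y,\cdot)=R_k(y,\cdot)$ where the denominator is zero or infinite.
\end{theorem}

\begin{proof}
Call a \emph{flow} a sequence of nonnegative functions $F_k\in L^2(\Gamma_k)$ such that
\[
\sum_{k=0}^n\Gamma_k\big[F_k\,(u_k(y)-u_{k-1}(x))\big]=\pi_n(u_n)
\]
for all bounded $u_0,\ldots,u_n$. Let $\mu_k$ denote the $y$-marginal of $F_k\Gamma_k$. The condition says that $\mu_n=\pi_n$, and that $F_k\Gamma_k$ has $x$-marginal $\mu_{k-1}$ for $k\ge1$.

If $V(L)<\infty$, then $F^L$ is a flow. Conversely, given a flow $F$, define $L_k$ by (\ref{eq:Lstar}) with $F_k$ in place of $F_k^*$. This sequence is admissible, because $\pi_k\ll\eta_k$ and $L_k(y,\cdot)\ll R_k(y,\cdot)$. Moreover $F_k\Gamma_k=\mu_k(dy)L_k(y,dx)$, so $\mu_{k-1}=\mu_kL_k$ and $F^L=F$. Minimizing $V$ is thus the same as minimizing $\sum_k\Gamma_k(F_k^2)$ over flows. Apply Lemma \ref{le:dual} to the disjoint union of the measures $\Gamma_k$, with $s=1$. It gives (\ref{eq:dualZ}) and, when $V^*<\infty$, a unique optimal flow $F^*$.

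It remains to identify $F^*$. Along a subsequence of a maximizing sequence, $(u_k^j(y)-u_{k-1}^j(x))_+\to F_k^*(x,y)$ holds $\Gamma_k$-a.e.\ for every $k$. Let $u_k=\lim_ju_k^j$ where a finite limit exists, and $u_k=+\infty$ elsewhere. The stated formula then holds a.e.\ where $u_k(y)$ and $u_{k-1}(x)$ are both finite.

At almost every pair with $F_k^*>0$, the difference $u_k^j(y)-u_{k-1}^j(x)$ has a finite limit, so $u_k(y)$ is finite as soon as $u_{k-1}(x)$ is. Since $u_{-1}=0$, the function $u_0$ is finite $\mu_0$-a.e., where $\mu_k$ now denotes the $y$-marginal of $F_k^*\Gamma_k$. If $u_{k-1}$ is finite $\mu_{k-1}$-a.e., then both terms are finite $F_k^*\Gamma_k$-a.e., and $u_k$ is finite $\mu_k$-a.e. By induction, $F_k^*$ vanishes a.e.\ where one of the two terms is infinite.
\end{proof}

\emph{The classical kernels.} Theorem \ref{th:Z} shows that (\ref{eq:R}) is rarely optimal.

\begin{corollary}
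Suppose that $\Gamma_k$ is equivalent to $\pi_{k-1}\otimes\pi_k$ for $1\le k\le n$, and that $V(R)=V^*<\infty$. Then $\pi_{k-1}M_k=\pi_k$ for $1\le k\le n-2$.
\end{corollary}

\begin{proof}
For $L=R$, backward induction shows that $\mu_k$, $\pi_k$ and $\eta_k$ are equivalent for $k\geq1$. So $F_k^R=(d\mu_k/d\eta_k)(y)$ is positive and does not depend on $x$. By Theorem \ref{th:Z} it equals $u_k(y)-u_{k-1}(x)$, which forces $u_0,\ldots,u_{n-1}$ to be a.e.\ constant. Therefore $F_k^R=1$ for $1\le k\le n-1$. Finally, $F_k^R=1$ gives $\mu_k=\eta_k$, while $F_{k+1}^R=1$ gives $\mu_k=\pi_k$.
\end{proof}

\emph{Computation.} On a finite space, the flow problem is a convex quadratic program with $O(n|E|^2)$ variables. In general, the objective in (\ref{eq:dualZ}) is concave. For fixed $u$ it is consistently estimated by $\widehat\pi_n$ and the measures $\widehat\Gamma_k$ of a pilot run with any admissible kernels. Each value of the objective gives a lower bound on the variance for all choices of $L$.

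\subsection{Connections to previous work and Extensions}\label{se:prev}

\emph{Connections to previous work.} The kernel (\ref{eq:R}) appears in (Del Moral and Doucet, 2002), where it is attributed to C.~Andrieu. Del Moral, Doucet and Jasra (2006) prove that, without resampling, the variance of the path weight is minimized by the time reversal of the forward chain. The minimum is $\chi^2(\pi_n\,\|\,v_0M_1\cdots M_n)$. After a resampling step, the same construction is restarted from the current target; we call the result the \emph{classical kernels}. That paper also gives the asymptotic variance under resampling, but does not minimize it.

The weight criterion is still the reference; see (Dai \emph{et al.}, 2022; Syed \emph{et al.}, 2024; Huang, 2026). Its minimizer is approximated by Gaussian mixtures in (Green \emph{et al.}, 2020) and by score matching in (Doucet \emph{et al.}, 2022). Kim \emph{et al.} (2025) compare several backward kernels and tune the sampler with a greedy criterion. Heng \emph{et al.} (2020) and Bernton \emph{et al.} (2019) reduce the variance by modifying the proposals, which are fixed here.

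Densities given by the positive part of a sum of potentials are familiar from quadratically regularized optimal transport (Lorenz \emph{et al.}, 2021; Nutz, 2024). In that problem both marginals of a single coupling are prescribed. Here the couplings form a chain, and only the last marginal is prescribed.

\emph{Extensions.} Theorem \ref{th:Z} also covers any deterministic schedule. Suppose that resampling occurs only after the times $t_0<\cdots<t_{p-1}$, and let $t_p=n$. The proof of Lemma \ref{le:clt} applies with pairs replaced by the blocks of the path between resampling times. The variance is then the sum, over blocks, of the $\chi^2$ divergence between the backward and forward laws of the block.

Keeping only the coordinates at times $t_0,\ldots,t_p$ cannot increase these divergences. The variance is therefore at least the value (\ref{eq:dualZ}) for the targets $\pi_{t_j}$, the initial law $v_0M_1\cdots M_{t_0}$ and the proposals $M_{t_{j-1}+1}\cdots M_{t_j}$. This bound is attained if the backward law may be non-Markov inside a block: use (\ref{eq:Lstar}) between the times $t_j$, and fill in the other coordinates with their forward conditional law. The case $p=0$ gives back the 2006 result.

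\section{Flow Representation of the Homogeneous Sampler}

We now take $\pi_k=v_0=\pi$, $M_k=M$ and $L_k=L$, and drop the time index from $\Gamma,\eta,R,G$ and $Q$. Fix a bounded function $f$ with $\pi(f)=0$ and $\pi(f^2)>0$. The estimate of interest is the time average $n^{-1}\sum_{k=1}^n\widehat\pi_k(f)$. Put $g_j=\sum_{i=0}^{j-1}Q^if$ and
\[
\sigma_n^2(L)=\frac1n\Big\{\pi\big[(Qg_n)^2\big]+\sum_{j=1}^n\Gamma\big[G(x,y)^2g_j(y)^2\big]\Big\}.
\]
When this is finite, the time average multiplied by $\sqrt{nN}$ converges to $\mathcal N(0,\sigma_n^2(L))$ as $N\to\infty$. This is Lemma \ref{le:clt} with $f_0=0$ and $f_k=f$ for $k\ge1$. The factors $z_k\to1$ can be removed because the same lemma shows that each $\sqrt Nz_k\widehat\pi_k(f)$ is tight. The long-run variance per proposed move, and its optimal value, are
\[
\sigma^2(L)=\liminf_{n\to\infty}\sigma_n^2(L),\qquad \sigma_*^2=\inf_{L\text{ admissible}}\sigma^2(L).
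\]

\subsection{Flow Representation}

Write $\Delta\phi(x,y)=\phi(y)-\phi(x)$. For a measurable set $A$, let $s_A$ equal $1$ on $A$ and $-1$ elsewhere. An \emph{$A$-flow} is a function $F\in L^2(\Gamma)$ such that
\[
s_A(y)F(x,y)\ge0,\qquad\Gamma(F)=0,\qquad\Gamma(F\Delta\phi)=\pi(f\phi)\ \text{ for all bounded }\phi .
\]
By Lemma \ref{le:dual}, the least energy $\Gamma(F^2)$ of an $A$-flow is
\begin{equation}\label{eq:EA}
\mathcal E(A)=\sup_{\phi\text{ bounded},\ c\in\mathbb R}\Big\{2\pi(f\phi)-\Gamma\Big[\big(s_A(y)(\Delta\phi+c)\big)_+^2\Big]\Big\}.
\end{equation}
Our upper bounds use the following condition.
\begin{equation}\tag{D}
M(x,dy)=m(x,y)\pi(dy),\qquad m\ge\epsilon\ \text{ for some }\epsilon>0 .
\end{equation}
It does not require $E$ to be compact. It holds for any proposal with a density with respect to $\pi$, once mixed with a small amount of an independent proposal whose density is bounded below. The constant $\epsilon$ does not enter the bounds.

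\begin{theorem}\label{th:avg}
For every proposal kernel,
\begin{equation}\label{eq:minmax}
\sigma_*^2\ge\inf\{\mathcal E(A):\ \pi(f1_A)>0\}.
\end{equation}
Under {\rm(D)}, equality holds. The infimum $\sigma_*^2$ is then approached by uniformly ergodic kernels $L$ with bounded weights, for which $\sigma_n^2(L)$ converges.
\end{theorem}

\begin{proof}
\emph{Step 1: from a kernel to a flow.} Let $\sigma^2(L)<\infty$, and work along a subsequence on which $\sigma_n^2(L)\to\sigma^2(L)$. Put $\bar g_n=n^{-1}\sum_{j=1}^ng_j$. By convexity, $\Gamma(G^2\bar g_n^2)\le\sigma_n^2(L)$. So $(\bar g_n)$ is bounded in $L^2$ of the $y$-marginal of $G^2\Gamma$, a measure equivalent to $\pi$. Let $h$ be a weak limit along a further subsequence. Then $G\bar g_n$ converges weakly in $L^2(\Gamma)$ to $F=G(x,y)h(y)$.

Testing against bounded functions of $y$, and then of $x$, gives $\pi(\phi\bar g_n)\to\pi(\phi h)$ and $\pi(\phi Q\bar g_n)\to\pi(\phi Qh)$. We also have
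\[
\pi(\bar g_n)=0,\qquad \bar g_n-Q\bar g_n=f-Qg_n/n,\qquad\pi[(Qg_n/n)^2]\le\sigma_n^2(L)/n .
\]
Hence
\begin{equation}\label{eq:poisson}
h-Qh=f,\qquad\pi(h)=0,\qquad\pi(|h|)^2\le\Gamma(F^2)\le\sigma^2(L).
\end{equation}
Let $A_+$, $A_-$ and $A_0$ be the sets where $h$ is positive, negative and zero. Whenever $A_+\subset A\subset A_+\cup A_0$, the function $F$ is an $A$-flow, and
\[
\pi(f1_A)=\Gamma(F\Delta1_A)=\Gamma(|F|\,|\Delta1_A|)\ge0 .
\]
To prove (\ref{eq:minmax}), it suffices to show that this is positive for one such $A$.

Suppose that it always vanishes. Then $\pi(f1_{A_+})=0$ and $f=0$ a.e.\ on $A_0$. Since $|F|\Gamma=|h(y)|\pi(dy)L(y,dx)$, the choices $A=A_+$ and $A=A_+\cup A_0$ give $L(y,A_\pm)=1$ for a.e.\ $y\in A_\pm$. As $\pi L\ll\pi$, the signed measures $(f1_{A_\pm}\pi)L^i$ remain carried by $A_\pm$. Thus $\pi(1_{A_+}Q^if)=\pi(f1_{A_+})=0$ for all $i$, and so $\pi(h1_{A_+})=0$. By (\ref{eq:poisson}) we get $h=0$ and then $f=0$, a contradiction.

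\emph{Step 2: from a regular flow to a kernel.} Assume (D) from now on, and fix $A$ with $a=\pi(f1_A)>0$. We describe a flow by its density $J=Fm$ with respect to $\pi\otimes\pi$. Define its mass as $(\pi\otimes\pi)(J)$, and its divergence as
\[
\dv J(z)=\int J(x,z)\pi(dx)-\int J(z,y)\pi(dy).
\]
An $A$-flow has the sign of $s_A(y)$, mass $0$, divergence $f$ and finite energy $\|J\|^2=(\pi\otimes\pi)(J^2/m)$. Call it \emph{regular} if $c\le s_A(y)J(x,y)\le C$ for some constants $c,C>0$.

For a regular flow, set
\begin{equation}\label{eq:LJ}
h(y)=\int J(x,y)\pi(dx),\qquad L(y,dx)=\frac{J(x,y)}{h(y)}\,\pi(dx).
\end{equation}
The density of $L$ lies between $c/C$ and $C/c$, and $G=J/(hm)$ is bounded. Moreover $h-Qh=f$ and $\pi(h)=0$. Doeblin's contraction gives $\pi(|Q^jh|)\le(1-c/C)^j\pi(|h|)$, and we have $\|Q\psi\|_\infty\le(C/c)\pi(|\psi|)$. Hence $g_j=h-Q^jh\to h$ in $L^\infty(\pi)$, and $\sigma_n^2(L)\to\Gamma(G^2h^2)=\|J\|^2$. It remains to show that regular flows are dense among $A$-flows.

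\emph{Step 3: a regular flow exists.} Let $B=E\setminus A$. Both sets have positive measure, since $a>0$ and $\pi(f)=0$. Put $p_A=1_A/\pi(A)$ and $p_B=1_B/\pi(B)$. The function $\tilde f=f-a(p_A-p_B)$ integrates to zero on $A$ and on $B$. For $K>\|\tilde f\|_\infty$, define
\begin{align*}
J^0(x,y)={}&p_A(x)\,(\tilde f1_A+Kp_A)(y)+p_B(x)\,(\tilde f1_B-Kp_B)(y)\\
&+\tfrac a2\,\big[p_B(x)p_A(y)-p_A(x)p_B(y)\big].
\end{align*}
The three terms have divergences $\tilde f1_A$, $\tilde f1_B$ and $a(p_A-p_B)$, and masses $K$, $-K$ and $0$. On each of the four products of $A$ and $B$, the function $s_A(y)J^0$ is bounded above and away from zero. So $J^0$ is a regular $A$-flow.

\emph{Step 4: density.} Let $J$ be any $A$-flow, and let $J_T=J1_{\{|J|\le T\}}$. The function $\int|J(z,y)|\pi(dy)=\int|F(z,y)|M(z,dy)$ belongs to $L^2(\pi)$ by Jensen's inequality. So does $\int|J(x,z)|\pi(dx)$, which equals $|f(z)+\int J(z,y)\pi(dy)|$ by the sign condition. By dominated convergence, as $T\to\infty$, the bounded function $r=f-\dv J_T$ tends to $0$ in $L^2(\pi)$, and the mass $\tau$ of $J_T$ tends to $0$. Put $\kappa=\pi(r_+)=\pi(r_-)$ and
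\begin{align*}
J'(x,y)&=J_T(x,y)+r_-(x)p_A(y)-r_+(x)p_B(y),\\
J''(x,y)&=-\kappa\,(p_A-p_B)(y)-\tau .
\end{align*}
The function $J'$ is bounded and has the required sign. Its mass is $\tau$ and its divergence is $f+\kappa(p_A-p_B)$. So $J'+J''$ has mass $0$ and divergence $f$. As $T\to\infty$, $J''\to0$ uniformly, and $\|J'+J''-J\|\to0$ because $m\ge\epsilon$. For fixed $\theta\in(0,1)$ and large $T$, the function $(1-\theta)(J'+J'')+\theta J^0$ is therefore a regular $A$-flow. Letting $T\to\infty$ and then $\theta\to0$ completes the proof.
\end{proof}

Unlike (\ref{eq:dualZ}), formula (\ref{eq:minmax}) contains an optimization over sets. This difficulty is intrinsic.

\begin{proposition}\label{pr:np}
For a finite space and rational data, deciding whether $\sigma_*^2$ is at most a given number is NP-hard, even when $M$ is $\pi$-reversible with positive entries.
\end{proposition}

\begin{proof}
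We reduce from \textsc{Partition} (Karp, 1972). Given positive integers $W_1,\ldots,W_r$ with sum $W$, put $w_i=W_i/W$ and $K=100W^2$. On $E=\{a,b,o,1,\ldots,r\}$, define a symmetric matrix by
\[
C(a,i)=4w_i,\qquad C(b,i)=w_i,\qquad C(o,i)=C(i,i)=Kw_i,
\]
all other entries being $1/K$. Let $|C|$ be the sum of the entries. The measure $\Gamma=C/|C|$ defines $\pi$ and $M$, and (D) holds. Choose $f$ so that $f\pi$ equals $2$ at $a$, $-1$ at $b$ and at $o$, and $0$ elsewhere.

Suppose that $\sum_{i\in I}w_i=1/2$ for some $I$. Take $A=I\cup\{a\}$, so that $\pi(f1_A)=2$. Let the only nonzero masses $j=F\Gamma$ be
\[
\begin{array}{lll}
j(i,a)=4w_i/3,&j(i,b)=-2w_i/3&\text{for all }i,\\
j(b,i)=2w_i/3,&j(i,i)=4w_i/3&\text{for }i\in I,\\
j(a,i)=-4w_i/3,&j(i,o)=-2w_i&\text{for }i\notin I.
\end{array}
\]
They have the required signs, they sum to zero, and $\sum_xj(x,z)-\sum_yj(z,y)=f(z)\pi(z)$ at every state $z$. This $A$-flow has energy $|C|\sum j^2/C=|C|\,(4/3+26/(9K))$. By Theorem \ref{th:avg}, $\sigma_*^2\le|C|\,(4/3+3/K)$.

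Suppose now that there is no such $I$. For any $A$, the number $\theta=\sum_{i\notin A}w_i$ satisfies $|\theta-1/2|\ge1/(2W)$. In (\ref{eq:EA}) take $c=0$ and $\phi=|C|\psi$, where $\psi(a)=1/(2+2\theta)$, $\psi(b)=-1/(2-\theta)$ and $\psi=0$ elsewhere. The pair $(a,i)$ contributes only if $i\notin A$, and the pair $(b,i)$ only if $i\in A$. The pairs within $\{a,b,o\}$ contribute at most $7|C|/K$. Hence
\begin{align*}
\frac{\mathcal E(A)}{|C|}&\ge4\psi(a)-2\psi(b)-4(1+\theta)\psi(a)^2-(2-\theta)\psi(b)^2-\frac7K\\
&=\frac3{9/4-(\theta-1/2)^2}-\frac7K\ \ge\ \frac43+\frac4{27W^2}-\frac7K\ \ge\ \frac43+\frac7K .
\end{align*}
Comparing $\sigma_*^2$ with $|C|\,(4/3+3/K)$ thus decides the instance.
\end{proof}

\subsection{Metropolis--Hastings Interpretation}

Although $\sigma_*^2$ is hard to compute exactly, it has simple bounds. Under (D), the MH kernel $P$ with target $\pi$ and proposal $M$ satisfies $P(x,\cdot)\ge\epsilon\pi$. So $\hat f=\sum_{j\ge0}P^jf$ is bounded. The asymptotic variance of the MH average of $f$ is
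\[
v_{\rm MH}=2H-\pi(f^2),\qquad H=\pi(f\hat f).
\]
Like $\sigma^2(L)$, it is a variance per proposed move. For bounded $\phi$, define
\[
\mathcal D(\phi)=\int\eta(dy)\,\max_\pm\int\big(\Delta\phi(x,y)\big)_\pm^2\,R(y,dx)\ \le\ \Gamma[(\Delta\phi)^2].
\]

\begin{theorem}\label{th:mh}
{\rm(i)} For every proposal kernel and every bounded $\phi$ with $\mathcal D(\phi)>0$,
\[
\sigma_*^2\ge\pi(f\phi)^2/\mathcal D(\phi).
\]
{\rm(ii)} Under {\rm(D)},
\[
\sigma_*^2<H=\tfrac12\big(v_{\rm MH}+\pi(f^2)\big).
\]
If moreover $m(x,y)\le\kappa\,m(y,x)$ for all $x,y$, then $\sigma_*^2\ge H/(1+\kappa)$.
\end{theorem}

\begin{proof}
(i) Take $c=0$ and the function $t\phi$ in (\ref{eq:EA}). This gives $\mathcal E(A)\ge2t\pi(f\phi)-t^2\mathcal D(\phi)$ for every $A$ and every real $t$. Optimize over $t$ and apply (\ref{eq:minmax}).

(ii) Let $S(dx,dy)=\min\{m(x,y),m(y,x)\}\,\pi(dx)\pi(dy)$. This measure is symmetric, and $\epsilon\,\pi\otimes\pi\le S\le\Gamma$. It agrees with $\pi(dx)P(x,dy)$ off the diagonal, so
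\begin{equation}\label{eq:dir}
\tfrac12S(\Delta\hat f\,\Delta\phi)=\pi(f\phi)\ \text{ for bounded }\phi,\qquad H=\tfrac12S[(\Delta\hat f)^2].
\end{equation}
For real $t$, put $\alpha=(\hat f-t)_+$, $\beta=(\hat f-t)_-$ and
\[
j_t=(\Delta\alpha)_+-(\Delta\beta)_+ .
\]
The function $\hat f$ is not a.e.\ constant. Hence $S(j_t)$, which is continuous in $t$, is positive at the essential infimum of $\hat f$ and negative at its essential supremum. Choose $t$ strictly between them with $S(j_t)=0$. Let $A=\{\hat f>t\}$ and $F=j_t\,dS/d\Gamma$.

The first term of $j_t$ vanishes for $y\notin A$, and the second for $y\in A$. So $F$ has the required sign. We have $\Gamma(F)=0$ by the choice of $t$. Since $j_t(x,y)-j_t(y,x)=\Delta\hat f(x,y)$, the symmetry of $S$ and (\ref{eq:dir}) give $\Gamma(F\Delta\phi)=\pi(f\phi)$. Thus $F$ is an $A$-flow, and $\pi(f1_A)=\frac12S(\Delta\hat f\,\Delta1_A)>0$. Its energy satisfies
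\[
\Gamma(F^2)\le S(j_t^2)=\tfrac12S\big[(\Delta\alpha)^2+(\Delta\beta)^2\big]<\tfrac12S\big[(\Delta\alpha-\Delta\beta)^2\big]=H .
\]
Indeed $\Delta\alpha\,\Delta\beta\le0$, with strict inequality on the set $\{\hat f(x)<t<\hat f(y)\}$, which has positive $S$-measure. Theorem \ref{th:avg} gives $\sigma_*^2<H$.

For the last claim, symmetrization gives $\Gamma[(\Delta\hat f)^2]\le\frac{1+\kappa}2S[(\Delta\hat f)^2]=(1+\kappa)H$. Apply (i) with $\phi=\hat f$.
\end{proof}

The proof describes a good kernel. Up to the regularization in Theorem \ref{th:avg}, it reweights the accepted MH moves so that $\hat f$ decreases when it is above the level $t$, and increases when it is below.

When $M$ is $\pi$-reversible and (D) holds, we get $H/2\le\sigma_*^2<H$. The classical kernel is then $R=M$. Its weights are constant, but $\sigma^2(R)=\pi(\hat f^2)$. For a normalized eigenfunction with eigenvalue $1-\gamma$, the optimum is below $\gamma^{-1}$, whereas $\sigma^2(R)=\gamma^{-2}$.

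Part (i) also limits what $L$ can do for a multimodal target. With $f=\phi=1_B-\pi(B)$, it gives
\[
\sigma_*^2\ge\frac{\pi(B)^2\pi(B^c)^2}{\Gamma(B\times B^c)+\Gamma(B^c\times B)} .
\]
The limiting distribution flow forgets its initial condition at a rate depending only on $L$ (Del Moral and Doucet, 2003). Nevertheless, no choice of $L$ removes a bottleneck of the proposal from the long-run variance.

\section{Examples}

\subsection{Annealing with Langevin Moves}

\emph{Model.} Let $0<\beta\le1/3$, $0<\lambda\le1/4$ and $\ell=(1+\beta)\lambda/2$. On $\mathbb R^d$, take
\[
\pi_k=\mathcal N(0,\tau_k^2I),\qquad\frac{\tau_k}{\tau_{k-1}}=\frac{1-\ell}{\sqrt{1-\lambda}},\qquad v_0=\pi_0 .
\]
Let $M_k(x,\cdot)=\mathcal N((1-\ell)x,2\ell\tau_k^2I)$. This is the unadjusted Langevin kernel for $\pi_k$ with step $\ell\tau_k^2$.

\begin{proposition}\label{pr:ula}
Suppose that $n\lambda\ge2$. Then
\[
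\tfrac17\,nd\beta^2\lambda\ \le\ V^*\ \le\ n\big(\exp(d\beta^2\lambda/2)-1\big).
\]
For every deterministic resampling schedule, the classical kernels give an asymptotic variance of at least $\exp(d\beta^2/60)-1$.
\end{proposition}

For $d\ge4$, the choice $\beta=1/3$, $\lambda=1/d$, $n=2d$ is a geometric cooling in $2d$ steps. It gives $2d/63\le V^*\le d/8$, against at least $\exp(d/540)-1$ for the classical kernels.

\begin{proof}
Divide the state at time $k$ by $\tau_k$. All the targets become $\pi=\mathcal N(0,I)$. All the proposals become $M(x,\cdot)=\mathcal N(ax,2\ell I)$, where $a^2=1-\lambda$.

\emph{Upper bound.} Take $L(y,\cdot)=\mathcal N(\rho y,2\ell I)$ with $\rho=\sqrt{1-2\ell}$. This kernel is $\pi$-reversible. So $\mu_k=\pi$ and $F_0^L=1$, and for $k\ge1$ the function $F_k^L=G$ is the likelihood ratio of $\mathcal N(\rho x,2\ell I)$ to $\mathcal N(ax,2\ell I)$. Hence
\[
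\Gamma(G^2)=\int\exp\Big(\frac{(a-\rho)^2|x|^2}{2\ell}\Big)\pi(dx)=(1-\zeta)^{-d/2},\qquad\zeta=\frac{2\beta^2\lambda}{(1+\beta)(a+\rho)^2}.
\]
As $a^2\ge\rho^2\ge2/3$, we have $\zeta\le\frac34\beta^2\lambda\le1/48$. Thus $-\log(1-\zeta)\le\beta^2\lambda$, which gives the bound.

\emph{Lower bound.} Let $\phi(x)=|x|^2-d$. Gaussian moments give $\Var_\pi\phi=2d$ and
\[
\Gamma(\Delta\phi)=d\beta\lambda,\qquad\Var_\Gamma(\Delta\phi)=d(4\lambda+4\beta\lambda+2\beta^2\lambda^2)\le6d\lambda .
\]
If $V(L)<\infty$, telescoping gives $\pi(F_0^L\phi)+\sum_{k\ge1}\Gamma(F_k^L\Delta\phi)=\pi(\phi)=0$. Replacing each $F_k^L$ by $F_k^L-1$ turns the left side into $-nd\beta\lambda$. By the Cauchy--Schwarz inequality,
\[
(nd\beta\lambda)^2\le V(L)\,(2d+6nd\lambda)\le7nd\lambda\,V(L).
\]

\emph{Classical kernels.} Consider a block of $r$ moves, as in Section \ref{se:prev}, and put $b=1-a^{2r}$. Under the forward law, its end point is $\mathcal N(0,qI)$ with $q=1+\beta b$. Under the classical kernels, its starting point given the end point $y$ is $\mathcal N(a^ry/q,(1-a^{2r}/q)I)$. If the backward marginal at the end of the block is $\mathcal N(0,(1-\alpha)I)$, then at its start it is $\mathcal N(0,(1-\alpha')I)$, where
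\[
\alpha'=(1-b)\,\omega/q^2,\qquad\omega=\alpha+\beta b .
\]
The density of the backward law of the block with respect to its forward law depends only on the end point. So the block contributes
\[
(1-\omega^2/q^2)^{-d/2}-1\ \ge\ \exp\big(d\omega^2/(2q^2)\big)-1
\]
to the variance. The recursion starts from $\alpha=0$ at time $n$, and $0\le\alpha'\le\omega$ in every block.

Suppose that $\omega\le\beta/4$ in every block. Since $(1-b)/q^2\ge1-5b/3$, we get $\alpha'\ge\alpha+7\beta b/12$. The numbers $b$ sum to at least $1-a^{2n}\ge1-\exp(-2)$. The last value of $\alpha'$ therefore exceeds $\beta/2$, contradicting $\alpha'\le\omega$. So some block has $\omega/q\ge3\beta/16$, and contributes at least $\exp(9d\beta^2/512)-1$.
\end{proof}

\emph{Finite number of particles.} For the Gaussian kernel $L$ used in the upper bound, there is also a nonasymptotic guarantee. Since $Q1=1$, the sequence $(z_k)$ is a martingale starting at $1$. Its $k$th increment has conditional variance $z_{k-1}^2\widehat\pi_{k-1}(w)/N$, where $w(x)=\int M(x,dy)G(x,y)^2-1$. Stop it when $|z_k-1|$ first exceeds $\varepsilon$, and use $\mathbb E[z_{k-1}\widehat\pi_{k-1}(w)]=\pi(w)$. Chebyshev's inequality gives, for every $N$,
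\[
\mathbb P\big(|\widehat Z_n/Z_n-1|>\varepsilon\big)\le\frac{(1+\varepsilon)V(L)}{N\varepsilon^2}.
\]

\subsection{Random Walk Moves}

\emph{Model.} Let $\pi$ be a smooth positive density on the torus $\mathbb R^d/\mathbb Z^d$. Let $f$ be smooth, centred and nonzero. The proposal is $y=x+\delta\xi$ with $\xi\sim\mathcal N(0,I)$, so (D) holds for each $\delta>0$.

\begin{corollary}\label{co:rw}
There are constants $\mathcal I,c>0$ such that, as $\delta\to0$,
\[
\sigma_*^2=\delta^{-2}\big(\mathcal I+O(\delta)\big),\qquad v_{\rm MH}=\delta^{-2}\big(2\mathcal I+O(\delta)\big),
\]
whereas $\sigma^2(M)\ge c\delta^{-4}$ and $\sigma^2(R)\ge c\delta^{-4}$. In particular, the factor $1/2$ in Theorem \ref{th:mh} cannot be improved.
\end{corollary}

\begin{proof}
Let $\phi$ be the smooth centred solution of the elliptic equation $-\nabla\cdot(\pi\nabla\phi)=2\pi f$. Put $\mathcal I=\pi(f\phi)=\frac12\pi(|\nabla\phi|^2)>0$.

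The MH acceptance probability is $1-\delta(\xi\cdot\nabla\log\pi(x))_-+O(\delta^2|\xi|^2)$. A Taylor expansion therefore gives $\phi-P\phi=\delta^2(f+r)$, with $\pi(r)=0$ and $\|r\|_\infty=O(\delta)$. The Dirichlet form of $P$ is at least $\min\pi$ times that of the walk under Lebesgue measure. By Fourier series, the latter has a spectral gap of order $\delta^2$. So the gap of $P$ is at least of that order, and
\[
H=\delta^{-2}\pi(f\phi)-\pi\big(f\,(\mathrm{Id}-P)^{-1}r\big)=\delta^{-2}\big(\mathcal I+O(\delta)\big).
\]
A second Taylor expansion gives
\[
\mathcal D(\phi)=\int\max_\pm\mathbb E\Big[\pi(y-\delta\xi)\big(\phi(y)-\phi(y-\delta\xi)\big)_\pm^2\Big]dy=\delta^2\big(\mathcal I+O(\delta)\big).
\]
The first two claims follow from Theorem \ref{th:mh}.

Finally, $M\phi(y)=\mathbb E\,\phi(y+\delta\xi)$ and $R\phi(y)=\mathbb E[(\pi\phi)(y-\delta\xi)]/\mathbb E[\pi(y-\delta\xi)]$. So $\|\phi-L\phi\|_\infty\le C\delta^2$ for $L=M$ and for $L=R$. If $\sigma^2(L)$ is finite, (\ref{eq:poisson}) gives
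\[
\mathcal I=\pi\big(h\,(\phi-L\phi)\big)\le C\delta^2\sigma(L).\qedhere
\]
\end{proof}

\section{Discussion}

Under resampling, an auxiliary kernel has to be judged by the whole flow that it induces. For the normalizing constant this leads to a convex problem, which we have solved in full generality. For the time average it leads to a convex problem for each sign pattern, and the MH algorithm provides an explicit pattern which is asymptotically optimal for small random walk steps. In both examples, accepting more variable weights reduces the order of the variance.

The results have three limitations, each of which suggests a further problem.
\begin{itemize}
\item Like the classical kernels, (\ref{eq:Lstar}) and (\ref{eq:LJ}) involve integrals that are usually intractable, and (\ref{eq:LJ}) depends on $f$. They identify what a learned kernel should approximate and how much it can gain. We have not analysed the cost of such an approximation.
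\item The variance formulas are those of multinomial resampling at deterministic times. Stratified and similar schemes add less noise when the weights are nearly constant. Their optimal kernels, and the comparison in Corollary \ref{co:rw}, may be different.
\item Condition (D) is used to turn a flow into a mixing kernel. We do not know whether (\ref{eq:minmax}) remains an equality for local proposals on unbounded spaces.
\end{itemize}

\section*{References}
\begin{description}\small
\item Bernton, E., Heng, J., Doucet, A. and Jacob, P.E. (2019). Schr\"odinger bridge samplers. arXiv:1912.13170.
\item Chopin, N. (2004). Central limit theorem for sequential Monte Carlo methods and its application to Bayesian inference. \emph{Ann. Statist.} 32, 2385--2411.
\item Dai, C., Heng, J., Jacob, P.E. and Whiteley, N. (2022). An invitation to sequential Monte Carlo samplers. \emph{J. Amer. Statist. Assoc.} 117, 1587--1600.
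\item Del Moral, P. (2004). \emph{Feynman--Kac Formulae}. Springer.
\item Del Moral, P. and Doucet, A. (2002). Sequential Monte Carlo samplers. Report CUED-F-INFENG TR.~443, arXiv:cond-mat/0212648.
\item Del Moral, P. and Doucet, A. (2003). On a class of genealogical and interacting Metropolis models. \emph{S\'eminaire de Probabilit\'es XXXVII}. Springer.
\item Del Moral, P., Doucet, A. and Jasra, A. (2006). Sequential Monte Carlo samplers. \emph{J. R. Statist. Soc. B} 68, 411--436.
\item Douc, R. and Moulines, E. (2008). Limit theorems for weighted samples with applications to sequential Monte Carlo methods. \emph{Ann. Statist.} 36, 2344--2376.
\item Doucet, A., Grathwohl, W., Matthews, A.G.D.G. and Strathmann, H. (2022). Score-based diffusion meets annealed importance sampling. \emph{NeurIPS}.
\item Doyle, P.G. and Snell, J.L. (1984). \emph{Random Walks and Electric Networks}. Mathematical Association of America.
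\item Green, P.L., Moore, R.E., Jackson, R.J., Li, J. and Maskell, S. (2020). Increasing the efficiency of sequential Monte Carlo samplers through the use of approximately optimal L-kernels. arXiv:2004.12838.
\item Heng, J., Bishop, A.N., Deligiannidis, G. and Doucet, A. (2020). Controlled sequential Monte Carlo. \emph{Ann. Statist.} 48, 2904--2929.
\item Huang, H. (2026). Annealed Langevin Monte Carlo for flow ODE sampling. arXiv:2604.20052.
\item Karp, R.M. (1972). Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 85--103. Plenum.
\item Kim, K., Xu, Z., Gardner, J.R. and Campbell, T. (2025). Tuning sequential Monte Carlo samplers via greedy incremental divergence minimization. \emph{ICML}, arXiv:2503.15704.
\item Lorenz, D.A., Manns, P. and Meyer, C. (2021). Quadratically regularized optimal transport. \emph{Appl. Math. Optim.} 83, 1919--1949.
\item Nutz, M. (2024). Quadratically regularized optimal transport: existence and multiplicity of potentials. arXiv preprint.
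\item Syed, S., Bouchard-C\^ot\'e, A., Chern, K. and Doucet, A. (2024). Optimised annealed sequential Monte Carlo samplers. arXiv:2408.12057.
\end{description}

\end{document}
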